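# Sharp growth conditions for the generalized $c\mu$ rule under model uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single server handles $I$ customer classes in heavy traffic. An adversary alters the arrival and service intensities and pays, for each stream, a function $g$ of its log-likelihood ratio. Cohen and Saha proved that the generalized $c\mu$ rule is asymptotically optimal when all the penalties grow like one power that dominates all the holding costs. We replace this hypothesis by a criterion that is sufficient and, under mild regularity, necessary.

Suppose that the discounting is exponential or the horizon is finite, and that the convex costs $C_i$ are doubling. Then the values converge to the finite value of the Brownian game and the preemptive rule is asymptotically optimal, for all rates, if and only if
$$C_i(x)=O\big(g_{A,i}(x\log x)\big)\quad\text{and}\quad C_i(x)=o\big(g_{S,i}(x^2)\big)\quad\text{for all }i.$$
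The non-preemptive rule has a strictly smaller range. For power costs and penalties we settle all exponents and all discount functions. On the boundary of the range, the rule can fail even though the values converge.

**AMS subject classifications.** 60K25, 93E20, 60F17, 91A15.

**Keywords:** heavy traffic, model uncertainty, divergence penalty, generalized $c\mu$ rule.

## 1 Introduction

This paper concerns the scheduling of a critically loaded multiclass queue whose arrival and service rates are not trusted. The scheduler has a reference model $\mathbb P$, which an adversary may replace by a model $\mathbb Q$ at a price. The cost of a policy is
$$\sup_{\mathbb Q}\int_0^\infty\varrho(t)\,\mathbb E^{\mathbb Q}\Big[\sum_iC_i(\hat X_i(t))-\sum_\nu g_\nu(\ell_\nu(t))\Big]dt .$$
Here $\varrho$ is a discount function and $\hat X$ is the diffusion-scaled queue length. The index $\nu$ runs over the $2I$ arrival and service streams, and $\ell_\nu$ is the log-likelihood ratio of stream $\nu$.

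Without uncertainty, asymptotic optimality of the generalized $c\mu$ rule is due to van Mieghem [12], and was extended to parallel servers in [11]. Atar and Saha [2] proved it for a risk-sensitive cost at the moderate deviation scale. Cohen [3] treated model uncertainty with linear costs, finite buffers and the Kullback–Leibler penalty. Atar, Castiel and Shadmi [1] treated linear costs with uncertainty classes in place of penalties.

The closest work, and to our knowledge the strongest on the present model, is that of Cohen and Saha [4]. They prove convergence of the values and asymptotic optimality of the rule under three hypotheses:

- the $C_i$ are smooth and strictly convex, with $C_i'(0)=0$ and $C_i(x)=O(x^{\bar p})$;
- every $g_\nu$ is convex and of exact order $y^{\bar p}$;
- $\int\varrho(t)t^{\bar p}dt<\infty$.

They suggest that this is the appropriate order for the penalty.

We determine the exact order (Theorem 4.1 and Corollaries 4.2 and 4.3). Each penalty has to control only the cost of its own class, and arrivals and services behave differently. For a cost $x^p$ and exponential discounting, the arrival penalty must be at least of order $(y/\log y)^p$. The service penalty need only outgrow $y^{p/2}$. Under the non-preemptive rule one slow job blocks the server, so each service penalty must control every cost. We need no smoothness or strict convexity of the costs, and no convexity or polynomial growth of the penalties. Thus the linear $c\mu$ rule and $\chi^2$-type penalties are covered.

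One might hope that the rule is asymptotically optimal whenever the values converge to the Brownian value. Theorem 4.4 disproves this for fixed rates. The failure of a Brownian approximation outside a growth condition has a counterpart in utility maximization [8].

The proof uses none of the estimates of [4]. The lower bound follows the same discretization idea, which is due to Kushner [10]. For the upper bound we do not truncate the intensities. We instead mollify a Brownian value function, an idea of Krylov [9], and show that the result is almost a supersolution for the Poisson system at all intensities. The Hellinger process [7] pays for the error. Growth is handled by cutting time into half-lives of the discount, as is customary for weighted Hardy inequalities.

Sections 2 and 3 describe the model and its limit. Section 4 states the results and proves sufficiency, and Section 5 proves necessity. Section 6 proves the corollaries and gives the counterexample.

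### 1.1 Notation

Write $[I]=\{1,\dots,I\}$ and $\|f\|_t=\sup_{s\le t}|f(s)|$. The Skorokhod map $\Gamma[l](t)=l(t)-\inf_{s\le t}(l(s)\wedge0)$ is Lipschitz in the uniform norm. If $y$ is nonnegative and nondecreasing and $l+y\ge0$, then $l+y\ge\Gamma[l]$. Equality holds if $y$ increases only when $l+y=0$.

The letter $a$ denotes a constant that may change from line to line. It does not depend on $n$, on time, on the block index $k$ or on the controls. Statements about the $n$-th system are meant for large $n$.

A nondecreasing $f:\mathbb R_+\to\mathbb R_+$ is *doubling* if $f(2x)\le a(1+f(x))$. Then $f(sx)\le as^p(1+f(x))$ for some $p$ and all $s\ge1$. Since $\sum_{j\le k}x_j\le2\max_{j\le k}(k-j+1)^2x_j$, we get
$$f\Big(\sum_{j\le k}x_j\Big)\le a\max_{j\le k}2^{(k-j)/2}(1+f(x_j)),\tag{1.1}$$
$$\sum_{k\ge k_0}2^{-k}f\Big(\sum_{j=k_0}^kx_j\Big)\le a\sum_{k\ge k_0}2^{-k}(1+f(x_k)).\tag{1.2}$$

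A nonnegative array $(b^n_k)$ is *uniformly integrable* (UI) if
$$\lim_{M\to\infty}\limsup_n\sum_k2^{-k}(b^n_k-M)^+=0.$$
Equivalently, $\limsup_nb_k^n<\infty$ for each $k$, and $\lim_{k_0\to\infty}\limsup_n\sum_{k\ge k_0}2^{-k}b^n_k=0$.

## 2 The queueing model

### 2.1 The reference model

Under $\mathbb P^n$, the processes $A^n_i,S^n_i$, $i\in[I]$, are independent Poisson processes with rates
$$\lambda_i^n=\lambda_in+\hat\lambda_i\sqrt n+o(\sqrt n),\qquad\mu_i^n=\mu_in+\hat\mu_i\sqrt n+o(\sqrt n).$$
Here $\lambda_i,\mu_i>0$, $\rho_i=\lambda_i/\mu_i$ and $\sum_i\rho_i=1$. The server gives effort $U_i^n\ge0$ to class $i$, with $\sum_iU^n_i\le1$. Put
$$T_i^n(t)=\int_0^tU_i^n\,ds,\qquad X_i^n=X_i^n(0)+A_i^n-S_i^n(T_i^n),\qquad\hat X^n=X^n/\sqrt n .$$
A *policy* is a right-continuous $U^n$ with left limits, adapted to the filtration $(\mathcal F^n_t)$ of arrivals and departures, with $U_i^n=0$ when $X_i^n=0$. The initial states are deterministic and $\hat X^n(0)\to\hat x_0$. We call the rates and initial states the *data*, and we often drop the superscript $n$.

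For a stream $\nu\in\{A,S\}\times[I]$ of class $i$, write $\lambda_\nu=\lambda_i$. Its counting process and compensator are
$$N_{A,i}=A_i,\quad\Lambda_{A,i}(t)=\lambda_i^nt,\qquad N_{S,i}=S_i(T_i),\quad\Lambda_{S,i}=\mu_i^nT_i .$$
Let $\theta_i^n=n/\mu_i^n\to\theta_i=1/\mu_i$ and $\rho^n_i=\lambda^n_i/\mu^n_i$. Set
$$B^n_\nu=\frac{N_\nu-\Lambda_\nu}{\sqrt{n\lambda_\nu}},\qquad\sigma^n_{A,i}=-\sigma^n_{S,i}=\theta_i^n\sqrt{\lambda_i},\qquad\xi_\nu=\sigma_\nu^nB^n_\nu .$$
Then
$$\theta_i^n\hat X_i(t)=\theta_i^n\hat X_i(0)+\xi_{A,i}(t)+\xi_{S,i}(t)+\sqrt n\,(\rho_i^nt-T_i(t)).\tag{2.1}$$
The workload $W^n=\theta^n\cdot\hat X^n$ therefore satisfies
$$W^n(t)=\hat L^n(t)+\sqrt n\Big(t-\sum_iT_i(t)\Big),\qquad\hat L^n(t)=W^n(0)+m^nt+\sum_\nu\xi_\nu(t),$$
where $m^n=\sqrt n(\sum_i\rho_i^n-1)$ has a finite limit $m$. So $W^n\ge\Gamma[\hat L^n]$, with equality for work-conserving policies.

Under $\mathbb P^n$ the $\xi_\nu$ are $\mathcal C$-tight for any policies, because the clocks $T_i$ are 1-Lipschitz.

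### 2.2 The robust problem

The following assumption is in force throughout.

**Assumption 2.1.**

1. $C(x)=\sum_iC_i(x_i)$, where $C_i:\mathbb R_+\to\mathbb R_+$ is convex, $C_i(0)=0$ and $C_i\not\equiv0$.
2. Each $g_\nu:\mathbb R\to\mathbb R$ is continuous and nondecreasing, $g_\nu(0)=0$, and $g_\nu^-$ has at most polynomial growth. For some $\kappa\ge1$ and all $y$, $g_\nu(y+1)\le\kappa(1+g_\nu^+(y))$.
3. $\varrho:\mathbb R_+\to\mathbb R_+$ is nonincreasing and $\int_0^\infty\varrho=1$.

The conditions $g_\nu(0)=0$ and $\int\varrho=1$ are normalizations. Put
$$R(t)=\int_t^\infty\varrho,\qquad T_*=\sup\{t:\varrho(t)>0\},\qquad G(y)=\sum_\nu g_\nu(y_\nu),\qquad G^\pm(y)=\sum_\nu g_\nu^\pm(y_\nu).$$

The adversary chooses positive predictable processes $r_\nu$, locally integrable against $d\Lambda_\nu$. Set
$$\ell_\nu(t)=\int_0^t\log r_\nu\,dN_\nu-\int_0^t(r_\nu-1)\,d\Lambda_\nu,\qquad Z=\exp\sum_\nu\ell_\nu .$$
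We require $Z$ to be a martingale, and let $\mathbb Q$ have density $Z(t)$ on $\mathcal F_t^n$. Under $\mathbb Q$, $N_\nu$ has compensator $\int r_\nu d\Lambda_\nu$. For a process $F$ write
$$\langle F\rangle_{\mathbb Q}=\int_0^\infty\varrho(t)\,\mathbb E^{\mathbb Q}F(t)\,dt .$$
The control is *admissible* if $\langle G^+(\ell)\rangle_{\mathbb Q}<\infty$. The cost and the value are
$$J^n(U,\mathbb Q)=\langle C(\hat X^n)-G(\ell)\rangle_{\mathbb Q},\qquad J^n(U)=\sup_{\mathbb Q}J^n(U,\mathbb Q),\qquad V^n=\inf_UJ^n(U).$$

The process $Ze^{-\ell_\nu}$ is a positive $\mathbb P^n$-local martingale, so $e^{-\ell_\nu}$ is a $\mathbb Q$-supermartingale. In particular $\mathbb E^{\mathbb Q}[G^-(\ell(t))^2]\le a$.

**Remark 2.2.** In [4], $\mathbb Q$ is written as a product over the streams, while the intensities may depend on the joint history. We take this to mean that the density is the product of the factors $e^{\ell_\nu}$. We do not require the streams to be independent under $\mathbb Q$, here or in the limit.

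## 3 The limiting problem

### 3.1 The value of the game

Let $B=(B_\nu)$ be a standard $2I$-dimensional Brownian motion with its own filtration. Let $\sigma_\nu=\lim\sigma_\nu^n$ and $w_0=\theta\cdot\hat x_0$, and put
$$\hat L_0(t)=mt+\sum_\nu\sigma_\nu B_\nu(t),\qquad W=\Gamma[w_0+\hat L_0],\qquad C_*(w)=\min\{C(x):x\ge0,\ \theta\cdot x=w\}.$$
The function $C_*$ is continuous and nondecreasing.

A progressive $\psi$ defines $\ell_\nu=\int\psi_\nu dB_\nu-\frac12\int\psi_\nu^2dt$, and then $Z$, $\mathbb Q^\psi$ and admissibility as above. In the Brownian game it is optimal to keep the workload at $W$ and to split it at least cost [4, Proposition 3.1]. The value is thus
$$V=\sup_\psi\langle C_*(W)-G(\ell)\rangle_{\mathbb Q^\psi},$$
and we take this formula as the definition of $V$.

### 3.2 Reduction to bounded payoffs

Let $c=1/(8I\kappa)$ and $M\ge4I\kappa$. Set $\chi_M(s)=(s-cM)^+-(s-2cM)^+$ and
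$$F_M(x,y)=(x+G^-(y))\wedge M-G^+(y)\wedge M-\frac{6\kappa}c\,\chi_M(G^+(y)),\qquad x\ge0 .$$
This function is bounded, uniformly continuous and nondecreasing in $x$.

**Lemma 3.1.** In either model, let $\mathbb Q$ come from a bounded control for which the jumps of $\ell$ are at most 1. Let $\mathbb Q'$ and $\ell'$ be obtained by returning to the reference model at $\vartheta=\inf\{t:G^+(\ell(t))\ge M\}$. Then $G^+(\ell')\le2\kappa M$. Moreover, for every nonnegative adapted process $x$,
$$\mathbb E^{\mathbb Q'}[x(t)-G(\ell'(t))]\ge\mathbb E^{\mathbb Q}F_M(x(t),\ell(t)).$$

**Proof.** By the bound on the jumps, $G^+(\ell')\le\kappa(2I+M)\le2\kappa M$. The two measures agree up to time $\vartheta$, so
$$\mathbb E^{\mathbb Q'}[x-G(\ell')]\ge\mathbb E^{\mathbb Q}[(x+G^-)\wedge M-G^+\wedge M]-3\kappa M\,\mathbb Q(\vartheta\le t).$$
On $\{\vartheta\le t\}$ choose $\nu$ with $g_\nu(\ell_\nu(\vartheta))\ge M/(2I)$. Since $e^{-\ell_\nu}$ is a supermartingale, $\ell_\nu(t)>\ell_\nu(\vartheta)-1$ with conditional probability at least $1/2$. In that event
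$$G^+(\ell(t))\ge M/(2I\kappa)-1\ge2cM,$$
so that $\chi_M(G^+(\ell(t)))=cM$. Hence $M\,\mathbb Q(\vartheta\le t)\le(2/c)\,\mathbb E^{\mathbb Q}\chi_M(G^+(\ell(t)))$. ∎

Call $\psi$ *simple* if it vanishes after a finite grid of times and, on each grid interval, equals a bounded continuous function of $B$ at the preceding grid points.

**Lemma 3.2.** The supremum of $\langle F_M(C_*(W),\ell)\rangle_{\mathbb Q^\psi}$ over $M$ and bounded $\psi$ equals $V$. So does the supremum over $M$ and simple $\psi$.

**Proof.** Lemma 3.1 bounds both suprema by $V$. For admissible $\psi$, the quantity $\langle F_M\rangle$ tends to the payoff of $\psi$ as $M\to\infty$, because $\chi_M(s)\le s\mathbf 1_{\{s>cM\}}$.

Now fix $M$ and approximate $\psi$ by simple controls, locally in $L^2(dt)$ in probability. Then $\ell(t)$ converges in probability, and $Z(t)$ converges in $L^1$ by Scheffé's lemma. So $\langle F_M\rangle$ converges. ∎

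## 4 Asymptotic optimality of the rule

### 4.1 The rule and the main results

The index of class $i$ is $\mu_iC_i'(\hat X_i)$, where $C_i'$ is the left derivative and $C_i'(0)=0$. The *preemptive* rule always serves a nonempty class of largest index, with ties broken in a fixed order. The *non-preemptive* rule makes this choice whenever the server becomes free or a customer enters an empty system. Writing $U^{*,n}$ for the rule under discussion, the property of interest is
$$V<\infty\quad\text{and}\quad\lim_nV^n=\lim_nJ^n(U^{*,n})=V.\tag{AO}$$

We attach doubling functions $\bar C_0\le\bar C_\nu$ to each of three cases.

| Case | Rule | Costs | $\bar C_0$ | $\bar C_{A,i}$ | $\bar C_{S,i}$ |
|---|---|---|---|---|---|
| (P) | preemptive | doubling | $\min_lC_l$ | $C_i$ | $C_i$ |
| (N) | non-preemptive | doubling | $\min_lC_l$ | $C_i$ | $\max_lC_l$ |
| (M) | either | $O(x^p)$ | $x^p$ | $x^p$ | $x^p$ |

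Define $t_k$ by $R(t_k)=2^{-k}$, $k\ge0$. *Block* $k$ is the interval $[t_k,t_{k+1}]$. It has length $\tau_k=t_{k+1}-t_k$ and $\varrho$-mass $2^{-k-1}$. Let
$$\phi_{A,i}(z)=\frac z{\log(3+z)},\qquad\phi_{S,i}(z)=z\wedge1 .$$
Each $\phi_\nu$ is nondecreasing, $\phi_\nu(z)/z$ is nonincreasing, and $(z\wedge1)/2\le\phi_\nu(z)\le z$. Set
$$\Phi^n_{\nu,k}(y)=\bar C_0\big(\tau_k+\sqrt{\tau_ky}\big)+\bar C_\nu\Big(\sqrt n\,\tau_k\,\phi_\nu\Big(\frac y{n\tau_k}\Big)\Big),\qquad\Psi^n_{\nu,k}(K)=\sup_{y\ge0}\{K\Phi^n_{\nu,k}(y)-g_\nu(y)\}.$$

The two terms of $\Phi$ measure what a log-likelihood $y$ buys in one block. The adversary can add a drift to the workload, or can pile up customers of one class faster than the server can redistribute them.

**Condition $H(K)$.** For every $\nu$, the array $(\Psi^n_{\nu,k}(K))$ is UI.

**Theorem 4.1.**

(i) In each of the three cases and for any data, there is a constant $K_*$, not depending on the $g_\nu$, such that $H(K_*)$ implies (AO).

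(ii) In case (P) or (N), suppose that the $g_\nu$ are doubling on $\mathbb R_+$ and that $\sup_k\tau_{k+1}/\tau_k<\infty$. Then (AO) holds for all data if and only if $H(K)$ holds for every $K$. In case (P) this is also equivalent to $V^n\to V<\infty$ for all data.

The two corollaries do not need the extra hypotheses of (ii).

**Corollary 4.2.** In case (P) or (N), suppose that $\sup_k\tau_k<\infty$, as for exponential discounting or a finite horizon. Then (AO) holds for all data if and only if, for every $i$ and as $x\to\infty$,
$$C_i(x)=O\big(g_{A,i}(x\log x)\big),\qquad\bar C_{S,i}(x)=o\big(g_{S,i}(x^2)\big).\tag{4.1}$$
If (4.1) holds with $O$ in place of $o$, then for given data (AO) holds once the $g_{S,i}$ are multiplied by a large enough constant.

**Corollary 4.3.** In case (P) or (N), let $\varrho$ be arbitrary. Suppose that $C_i(x)\asymp x^{p_i}$ and $g_\nu(y)\asymp y^{q_\nu}$ at $+\infty$, with $q_\nu>0$. Let $\bar p_i$ be the exponent of $\bar C_{S,i}$. Put $p=\min p_i$, $q=\min q_\nu$ and $\beta(s,u)=su/(2u-s)$. Then (AO) holds for all data if and only if the following three conditions hold:

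(a) $p_i\le q_{A,i}$ and $\bar p_i<2q_{S,i}$ for all $i$;

(b) $\int_0^\infty\varrho(t)\,t^{\,p\vee\beta(p,q)}dt<\infty$;

(c) $t^{\beta(\bar p_i,q_{S,i})}R(t)\to0$ as $t\to\infty$, for each $i$ with $\bar p_i>q_{S,i}$.

The theorem of [4] is contained in case (M) with $p=\bar p$. Indeed, its hypotheses give $\Psi^n_{\nu,k}(K)\le a(1+\tau_k^{\bar p})$ for large $n$, and $\sum_k2^{-k}\tau_k^{\bar p}<\infty$.

For the Kullback–Leibler penalty $g_\nu(y)=y$, [4] allows costs of linear growth, while (4.1) says that the exact limit is $x\log x$. The penalty $g_\nu(y)=e^y-1$ satisfies (4.1) for all doubling costs.

**Theorem 4.4.** Let $I=2$, $\varrho(t)=e^{-t}$, $X^n(0)=0$, and
$$\mu_1^n=\mu_2^n=n,\quad\lambda_1^n=\delta^2n,\quad\lambda_2^n=(1-\delta^2)n,\quad C(x)=\delta^{-2}x_1^2+x_2^2 .$$
Let $g_{S,1}(y)=y$, and $g_\nu(y)=(y^+)^3$ for the other streams. If $\delta>0$ is small enough, then $V^n\to V<\infty$, but both versions of the rule satisfy $\liminf_nJ^n(U^{*,n})/n\ge1/8$.

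We do not determine the exact threshold for fixed data on the boundary $C_i(x)\asymp g_{S,i}(x^2)$. Nor do we claim necessity in case (M).

### 4.2 Lower bound

**Proposition 4.5.** Let $U^n$ be policies with $\langle C(\hat X^n)\rangle_{\mathbb P^n}$ bounded. Fix $M$ and a simple $\psi$. There are controls with $r^n_\nu=1+O(n^{-1/2})$, equal to 1 after the grid of $\psi$, such that $G^+(\ell^n)\le2\kappa M$ and
$$\liminf_n\mathbb E^{\mathbb Q^n}[C(\hat X^n(t))-G(\ell^n(t))]\ge\mathbb E^{\mathbb Q^\psi}F_M(C_*(W(t)),\ell(t)),\qquad t<T_* .$$
Consequently $\liminf_nV^n\ge V$.

**Proof.** Fix $T<T_*$. Since $C_i(x)\ge x/a-a$, the integrals $\int_0^T\mathbb E^{\mathbb P^n}\hat X_i\,dt$ are bounded. Dividing (2.1) by $\sqrt n$ gives $\int_0^T|T_i(t)-\rho_it|\,dt\to0$ in probability. As $T_i$ is Lipschitz, $T_i(t)\to\rho_it$ uniformly on $[0,T]$ in probability.

Thus $\Lambda_\nu(t)/(n\lambda_\nu)\to t$. The martingale central limit theorem [5, Theorem 7.1.4] gives $B^n\Rightarrow B$ under $\mathbb P^n$.

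Let $\psi^n$ be $\psi$ evaluated on the path of $B^n$, and take $r_\nu=1+\psi^n_\nu/\sqrt{n\lambda_\nu}$. On a grid interval, the increment of $\ell^n_\nu$ is
$$\sqrt{n\lambda_\nu}\,\log r_\nu\;\Delta B_\nu^n+(\log r_\nu-r_\nu+1)\,\Delta\Lambda_\nu=\psi^n_\nu\Delta B^n_\nu-\tfrac12(\psi^n_\nu)^2\Delta t+o_{\mathbb P}(1).$$
Hence $(\Gamma[\hat L^n](t),\ell^n(t))\Rightarrow(W(t),\ell(t))$. The densities $Z^n(t)$ and their limit have mean 1, so they are uniformly integrable. The convergence in law therefore also holds under the tilted measures.

Since $C(\hat X^n)\ge C_*((1-o(1))\Gamma[\hat L^n])$, stopping the control as in Lemma 3.1 proves the first claim.

For the second claim, take nearly optimal policies along a subsequence on which $V^n$ is bounded. Their reference costs are bounded, so Fatou's lemma and Lemma 3.2 apply. ∎

### 4.3 Upper bound

We prove an upper bound for any policies with two properties, and then verify these properties for the rule. In Sections 4.3.1 and 4.3.2 we assume that $g_\nu(y)\to\infty$ as $y\to\infty$, for every $\nu$.

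**(U1)** Under $\mathbb P^n$, $T_i(t)\to\rho_it$ locally uniformly in probability. Also, $C(\hat X^n(t))-C_*(\Gamma[\hat L^n](t))\to0$ in probability for each $t>0$.

**(U2)** There are a UI array $(b^n_k)$ and random variables $\Xi_{\nu,k}\ge0$ such that
$$C(\hat X^n(t))\le\max_{\nu,\,j\le k}2^{(k-j)/2}\,\Xi_{\nu,j},\qquad t\le t_{k+1}.$$
Moreover, for every $\mathbb Q$ and every $t\ge t_{k+1}$,
$$\Xi_{\nu,k}\le\tfrac1{16}\,g_\nu^+(\ell_\nu(t))+b^n_k+\zeta\quad\text{for some }\zeta\ge0\text{ with }\mathbb E^{\mathbb Q}\zeta^2\le a .$$

#### 4.3.1 Comparison with the Brownian problem

Define the Hellinger-type process $H(t)=\sum_\nu\int_0^t(\sqrt{r_\nu}-1)^2d\Lambda_\nu$.

**Lemma 4.6.** Suppose that $\langle G^+(\ell^n)\rangle_{\mathbb Q^n}$ is bounded, and let $T<T_*$. Then $H(T)$ is tight under $\mathbb Q^n$. Events in $\mathcal F^n_T$ whose $\mathbb P^n$-probability tends to 0 also have $\mathbb Q^n$-probability tending to 0.

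**Proof.** There are times $s_n\ge T$ with $\mathbb E^{\mathbb Q^n}G^+(\ell(s_n))$ bounded. So $\log Z(s_n)$ is bounded above in $\mathbb Q^n$-probability. The second claim follows from
$$\mathbb Q^n(E)\le e^y\,\mathbb P^n(E)+\mathbb Q^n(\log Z(s_n)>y).$$

The process $\sqrt Z\,e^{H/2}$ is the likelihood ratio of the control $\sqrt r$, hence a positive $\mathbb P^n$-local martingale. Therefore $\mathbb E^{\mathbb Q^n}\exp\{\frac12H(s_n)-\frac12\log Z(s_n)\}\le1$, which gives the first claim. ∎

**Proposition 4.7.** Assume (U1), and let $\langle G^+(\ell^n)\rangle_{\mathbb Q^n}$ be bounded. Then for every $M$,
$$\limsup_n\langle F_M(C(\hat X^n),\ell^n)\rangle_{\mathbb Q^n}\le V .$$

**Proof.** Put $F(w,y)=F_M(C_*(w^+),y)$ and $f(t,w,y)=\varrho(t)F(w,y)$. By (U1) and Lemma 4.6, it suffices to bound $\langle F(\Gamma[\hat L^n],\ell^n)\rangle_{\mathbb Q^n}$.

*Step 1: a smooth supersolution.* For $w\in\mathbb R$ define
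$$v(t,w,y)=\sup_{\psi\text{ bounded}}\int_0^\infty\varrho(t+s)\,\mathbb E^{\mathbb Q^\psi}F\big(\Gamma[w^++\hat L_0](s),\,y+\ell(s)\big)\,ds .$$
The payoffs are uniformly continuous in $(t,w,y)$, uniformly in $\psi$, and nondecreasing in $w$. The same is therefore true of $v$. Also $|v|\le\|F\|_\infty R(t)$, and $v(0,w_0,0)\le V$ by Lemma 3.2.

Use a constant control $b\in\mathbb R^{2I}$ on $[0,h]$. Continue with nearly optimal controls, chosen on a fine finite partition of a large ball. Since $\Gamma[w^++\hat L_0]\ge(w+\hat L_0)^+$, monotonicity in $w$ gives
$$v(t,w,y)\ge\mathbb E^{\mathbb Q^b}\Big[\int_0^hf(t+s,w+\hat L_0(s),y+\ell(s))\,ds+v(t+h,w+\hat L_0(h),y+\ell(h))\Big].$$

This inequality is preserved by translations. Let $\bar v$ and $\bar f$ be the averages of $v$ and $f$ at $(t+t',w-w',y+y')$, against a smooth probability density supported in $[\delta,2\delta]^{2I+2}$. They are smooth, have bounded derivatives, and do not depend on $w$ for $w\le\delta$. Averaging and letting $h\to0$, we get for all $b$
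$$\bar f+\bar v_t+m\bar v_w+\sum_\nu\big(\alpha_\nu+b_\nu\beta_\nu-\tfrac12b_\nu^2\gamma_\nu\big)\le0,$$
where
$$\alpha_\nu=\tfrac12\sigma_\nu^2\bar v_{ww},\qquad\beta_\nu=\sigma_\nu(\bar v_w+\bar v_{wy_\nu}),\qquad\gamma_\nu=-\bar v_{y_\nu}-\bar v_{y_\nu y_\nu}.$$
Letting $b_\nu\to\infty$ shows that $\gamma_\nu\ge0$. For $\varepsilon>0$, the function
$$\mathcal H_\nu=\sup_{b\in\mathbb R}\{\alpha_\nu+b\beta_\nu-\tfrac12b^2(\gamma_\nu+\varepsilon)\}=\alpha_\nu+\frac{\beta_\nu^2}{2(\gamma_\nu+\varepsilon)}$$
has the same regularity as $\bar v$, and
$$\bar f+\bar v_t+m\bar v_w+\sum_\nu\mathcal H_\nu\le0.\tag{4.2}$$

*Step 2: the Poisson generator.* Let $\Theta(t)=(t,\Gamma[\hat L^n](t),\ell^n(t))$, and let $u$ be $\bar v$ or one of the $\mathcal H_\nu$. The jumps $d_\nu=\sigma^n_\nu/\sqrt{n\lambda_\nu}$ of $\hat L^n$ are smaller than $\delta$, so the reflection does not affect $u(\Theta)$. The $\mathbb Q^n$-compensator of $u(\Theta)$ is therefore $(u_t+m^nu_w)\,dt+\sum_\nu\mathcal G_\nu u(r_\nu)\,d\Lambda_\nu$. Showing only the variables $w$ and $y=y_\nu$,
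$$\mathcal G_\nu u(r)=r[u(w+d_\nu,y+\log r)-u(w,y)]-d_\nu u_w(w,y)-(r-1)u_y(w,y).$$

Write this as $\mathcal G'+\mathcal G''$, where $\mathcal G'$ is the same expression with $d_\nu=0$. As a function of $r$, $\mathcal G'$ vanishes together with its derivative at $r=1$. Its second derivative is $(u_y+u_{yy})(w,y+\log r)/r$. Also $|\mathcal G'|\le a(r+|r-1|)$. Hence
$$|\mathcal G'|\le a\min(|r-1|^2,|r-1|),\qquad\text{and}\qquad\mathcal G'\le0\ \text{ when }u=\bar v .$$

Next,
$$\mathcal G''=d_\nu[r\,u_w(w,y+\log r)-u_w(w,y)]+\tfrac12rd_\nu^2\,u_{ww}(w,y+\log r)+O(rn^{-3/2}).$$
The bracket has the bounded $r$-derivative $u_w+u_{wy}$. So $|\mathcal G''|\le a(n^{-1/2}|r-1|+n^{-1})$.

Since $(\sqrt r-1)^2\asymp\min(|r-1|^2,|r-1|)$, these bounds give
$$|\mathcal G_\nu u(r)|\le a\big(n^{-1}+(\sqrt r-1)^2\big).\tag{4.3}$$
We claim also that, uniformly in $r>0$ and in the state,
$$n\lambda_\nu\big[\mathcal G_\nu\bar v(r)-2\varepsilon(\sqrt r-1)^2\big]\le\mathcal H_\nu+o(1).\tag{4.4}$$
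To see this, write $r=1+b/\sqrt{n\lambda_\nu}$. For bounded $b$, the left side converges uniformly to $\alpha_\nu+b\beta_\nu-\frac12b^2(\gamma_\nu+\varepsilon)$. For all $b$, it is at most
$$a(1+|b|)-\varepsilon a^{-1}\min(b^2,\sqrt n\,|b|).$$
This is below $\inf\mathcal H_\nu$ when $|b|$ and $n$ are large, which proves (4.4).

*Step 3: averaging the service clocks.* Fix $T<T_*$ and $h_0>0$, and let $\vartheta=T\wedge\inf\{t:H(t)\ge h_0\}$. By (4.3), the compensator of $u(\Theta)$ has bounded total variation on $[0,\vartheta]$, uniformly in $n$.

The process $\Upsilon_\nu(t)=\Lambda_\nu(t)/(n\lambda_\nu)-t$ is continuous and bounded on $[0,T]$. By (U1) and Lemma 4.6, $\mathbb E^{\mathbb Q^n}\|\Upsilon_\nu\|_T\to0$. Integration by parts then gives
$$\mathbb E^{\mathbb Q^n}\int_0^\vartheta\mathcal H_\nu(\Theta)\,d\Upsilon_\nu\to0 .$$
Combining this with (4.2) and (4.4),
$$\mathbb E^{\mathbb Q^n}\Big[\bar v(\Theta(\vartheta))+\int_0^\vartheta\bar f(\Theta)\,dt\Big]\le\bar v(0,w_0,0)+2\varepsilon h_0+o(1).$$
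Thus
$$\mathbb E^{\mathbb Q^n}\int_0^T\bar f(\Theta)\,dt\le\bar v(0,w_0,0)+\|F\|_\infty R(T)+a\,\mathbb Q^n(H(T)\ge h_0)+2\varepsilon h_0+o(1).$$

Now let $n\to\infty$, $\varepsilon\to0$, $h_0\to\infty$, $\delta\to0$ and $T\uparrow T_*$, in this order. The result follows from Lemma 4.6 and from $\int_0^\infty\sup_{w,y}|\bar f-f|\,dt\to0$. ∎

#### 4.3.2 Removing the truncation

**Proposition 4.8.** If $U^n$ satisfies (U1) and (U2), then $V<\infty$ and $\lim V^n=\lim J^n(U^n)=V$.

**Proof.** Fix $\mathbb Q$ and let $\omega(M)=\sum_{\nu,k}2^{-k}\,\mathbb E^{\mathbb Q}(\Xi_{\nu,k}-M)^+$. The first part of (U2) gives
$$\langle(C(\hat X)-M)^+\rangle\le\tfrac12\sum_{j\ge0}2^{-j/2}\,\omega(2^{-j/2}M).\tag{4.5}$$
Average the second part over block $k+1$, which has mass $2^{-k-2}$, and sum over $\nu$ and $k$. This gives
$$\omega(3M)\le\tfrac14\langle(G^+-M)^+\rangle+\varepsilon_n(M).\tag{4.6}$$
Here $\varepsilon_n$ does not depend on $\mathbb Q$, and $\limsup_n\varepsilon_n(M)$ is finite for $M\ge0$ and tends to 0 as $M\to\infty$.

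Since $\frac12\sum_j2^{-j/2}<2$, the case $M=0$ yields $J^n(U^n,\mathbb Q)\le a-\frac12\langle G^+\rangle$. So $J^n(U^n)$ is bounded, and $V<\infty$ by Proposition 4.5. As $J^n(U^n)\ge0$, nearly optimal controls $\mathbb Q^n$ have $\langle G^+\rangle$ bounded.

The functions $M\mapsto\langle(G^+-M)^+\rangle_{\mathbb Q^n}$ are bounded, nonincreasing and 1-Lipschitz. Pass to a subsequence that realizes $\limsup J^n(U^n)$ and along which they converge to a function $\Delta(M)$. By (4.5) and (4.6),
$$\lim_M\limsup_n\langle(C(\hat X)-M)^+\rangle\le\Delta(\infty).$$

We have the identity
$$J^n(U^n,\mathbb Q^n)=\langle F_M\rangle+\big\langle(C+G^--M)^+\big\rangle-\big\langle(G^+-M)^+\big\rangle+\frac{6\kappa}c\langle\chi_M(G^+)\rangle .$$
Let $n\to\infty$ and then $M\to\infty$. The first term is at most $V$ in the limit, by Proposition 4.7. The second is at most $\Delta(\infty)$, because $G^-$ is bounded in $L^2$. The third tends to $-\Delta(\infty)$. The fourth tends to 0, because $\langle\chi_M(G^+)\rangle\to\Delta(cM)-\Delta(2cM)$.

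So $\limsup J^n(U^n)\le V$, and Proposition 4.5 completes the proof. ∎

#### 4.3.3 State-space collapse

**Lemma 4.9.** Both versions of the rule satisfy (U1).

**Proof.** The workload $W^n=\Gamma[\hat L^n]$ is $\mathcal C$-tight. By (2.1), $T_i(t)\to\rho_it$.

For $\alpha\ge0$ let
$$b_i=\sup\{x\ge0:\mu_iC_i'(x)\le\alpha\}\in[0,\infty],\qquad P_\alpha(x)=\sum_i\theta_i(x_i-b_i)^+ .$$
Then $C(x)=\int_0^\infty P_\alpha(x)\,d\alpha$. Call class $i$ *high* if $\hat X_i>b_i$, that is, if its index exceeds $\alpha$.

Fix $t>0$, and let $x$ attain $C_*(\theta\cdot\hat X(t))$. We show that
$$P_\alpha(\hat X(t))\le P_\alpha(x)+o_{\mathbb P}(1),\quad\text{uniformly in }\alpha.\tag{4.7}$$
This is clear if no class is high at time $t$. It is also clear if $\hat X_j(t)\ge b_j-2n^{-1/2}$ for all $j$, since $P_\alpha(x)\ge\theta\cdot(x-b)$.

Otherwise, let $[s,t]$ be the maximal interval ending at $t$ throughout which some class is high. During this interval only customers of high classes depart, except possibly one customer already in service at time $s$. So for every $l$,
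$$\hat X_l(t)\ge\min\big\{b_l,\ \hat X_l(s)+n^{-1/2}(A_l(t)-A_l(s))\big\}-2n^{-1/2}.$$

Apply this to a class $j$ with $\hat X_j(t)<b_j-2n^{-1/2}$. We get $n^{-1/2}(A_j(t)-A_j(s))\le\hat X_j(t)+2n^{-1/2}$. This forces $t-s\le n^{-1/4}$, on an event that does not depend on $\alpha$ and whose probability tends to 1.

In particular $s>0$, so $\hat X_l(s)\le b_l+n^{-1/2}$ for all $l$. Hence $\hat X_l(t)\wedge b_l\ge\hat X_l(s)-3n^{-1/2}$, and
$$P_\alpha(\hat X(t))\le\theta\cdot(\hat X(t)-\hat X(s))+an^{-1/2}=o_{\mathbb P}(1).$$
This proves (4.7).

Integrate (4.7) over $\alpha$ up to the largest index at time $t$, which is tight. We obtain $C(\hat X(t))\le C_*(\theta\cdot\hat X(t))+o_{\mathbb P}(1)$. The reverse inequality is trivial, and $\theta\cdot\hat X(t)-W^n(t)\to0$ in probability. ∎

#### 4.3.4 Bounds that hold against every adversary

Let $\varepsilon_0=\min_i\rho_i/(4I)$. With suprema over $t_k\le u\le v\le t_{k+1}$, define
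$$\eta_{\nu,k}=\sup\{\xi_\nu(v)-\xi_\nu(u)\},\qquad D_{\nu,k}=\sup\{\xi_\nu(v)-\xi_\nu(u)-\varepsilon_0\sqrt n\,(v-u)\}.$$
Put $D_\nu=\sum_{j\le k}D_{\nu,j}$ and $\bar W=\|W^n\|_{t_{k+1}}$. Under either rule,
$$\bar W\le a+\sum_{j\le k}\Big(a\tau_j+\sum_\nu\eta_{\nu,j}\Big).\tag{4.8}$$

**Lemma 4.10.** In each of the three cases, for $t\le t_{k+1}$,
$$C(\hat X(t))\le a\Big(1+\bar C_0(\bar W)+\sum_\nu\bar C_\nu(D_\nu)\Big).$$

**Proof.** Case (M) is immediate. In the other two cases let
$$\gamma=1+\max_iC_i(1)+\bar C_0(\bar W)+\sum_\nu\bar C_\nu(D_\nu),\qquad d_i=C_i^{-1}(\gamma)\ge1 .$$
Relabel the classes so that $d_1\ge\dots\ge d_I$. Then $\bar W\le d_1$ and $D_{A,i},D_{S,i}\le d_i$. In case (N) we also have $D_{S,l}\le d_I$ for all $l$.

Let $W_i=\sum_{l\ge i}\theta_l^n\hat X_l$. We prove by induction on $i$ that $W_i\le ad_i$ on $[0,t_{k+1}]$. The lemma then follows because $C_i$ is doubling. The case $i=1$ is known, so let $i\geq2$.

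By the induction hypothesis, convexity and doubling, every class $l<i$ has index at most $a_1\gamma/d_{i-1}$, for some constant $a_1$. A class $l\ge i$ with $\hat X_l\ge d_i$ has index at least $\gamma\min_j\mu_j/d_i$.

If $d_i\ge d_{i-1}\min_j\mu_j/a_1$, then $W_i\le W_{i-1}\le ad_i$ and we are done. Otherwise there is a constant $a_2\ge W^n(0)$ such that, whenever $W_i>a_2d_i$, the largest index belongs to a class $l\ge i$.

Suppose $W_i(v)>a_2d_i$, and let $u$ be the start of this excursion. Then $W_i(u)\le a_2d_i+1$. On $[u,v]$ the server works only on classes $l\ge i$, except in case (N) for an initial period of length $s$, spent on one job of some class $l<i$. During that period $\xi_{S,l}$ increases at rate $\sqrt n$, so $(1-\varepsilon_0)\sqrt n\,s\le D_{S,l}\le d_I$.

Since $1-\sum_{l\ge i}\rho_l^n\ge2I\varepsilon_0$, equation (2.1) gives
$$W_i(v)-W_i(u)\le\sum_{l\ge i}(D_{A,l}+D_{S,l})+\sqrt n\,s\le ad_i .\qquad∎$$

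**Lemma 4.11.** Suppose that $\tau_k\le a2^k$. For any policy there are $\mathcal F_{t_{k+1}}$-measurable variables $Y=Y_{\nu,k}\ge1$ such that, with $z=Y/(n\tau_k)$,
$$\eta_{\nu,k}\le a\sqrt{\tau_kY}+a\sqrt n\,\tau_k\phi_\nu(z),\qquad D_{\nu,k}\le a(k+1)+a\sqrt n\,\tau_k\phi_\nu(z).\tag{4.9}$$
Moreover, $\mathbb E^{\mathbb Q}e^{Y-\ell_\nu(t)}\le a$ for every $\mathbb Q$ and every $t\ge t_{k+1}$.

**Proof.** Call a measure *neutral* if $N_\nu$ has compensator $\Lambda_\nu$ under it. Under such a measure, $\exp\{sN_\nu-(e^s-1)\Lambda_\nu\}$ is a supermartingale for each $s\in\mathbb R$.

Suppose that $\Lambda_\nu$ increases by at most $\bar\Lambda$ on block $k$, and let $h(x)=(1+x)\log(1+x)-x$. The maximal inequality gives Bennett's bound: with probability at least $1-2e^{-2y}$,
$$\text{the oscillation of }N_\nu-\Lambda_\nu\text{ on block }k\text{ is at most }2\bar\Lambda\,h^{-1}(2y/\bar\Lambda).\tag{4.10}$$
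We may take $\bar\Lambda=an\tau_k$, and $h^{-1}(z)\le a(\sqrt z+z/\log(3+z))$. For a service stream we also have the deterministic bound $\eta_{\nu,k}\le\sqrt n\,\tau_k$.

This proves the first inequality of (4.9) with $y\ge1$ in place of $Y$, on the event (4.10). If $y\ge n\tau_k$ it proves the second as well, since then $D_{\nu,k}\le\eta_{\nu,k}\le a\sqrt n\,\tau_k\phi_\nu(y/n\tau_k)$.

Now let $y<n\tau_k$. For a small constant $s>0$, the process $\exp\{s\sqrt n\,(\xi_\nu(t)-\varepsilon_0\sqrt n\,t)\}$ is a supermartingale. Apply the maximal inequality from each point of a grid of mesh $1/n$ in the block, and take a union bound.

Any starting time $u$ can be moved to a neighbouring grid point at a loss of at most $a/\sqrt n$. We move it to the left for arrivals and to the right for services, because the jumps of $\xi_\nu$ have one sign and its drift is $O(\sqrt n)$. So with probability at least $1-e^{-2y}$,
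$$D_{\nu,k}\le a\,\frac{y+\log(2+n\tau_k)}{\sqrt n}\le a\sqrt n\,\tau_k\phi_\nu\Big(\frac y{n\tau_k}\Big)+a(k+1).$$

Let $Y$ be the least integer $y\ge1$ for which both inequalities hold. Under every neutral measure, $Y>y$ has probability at most $3e^{-2y}$, so $e^Y$ has mean at most $a$.

Finally, $\mathbb E^{\mathbb Q}e^{Y-\ell_\nu(t)}=\mathbb E^{\mathbb P}[e^YZ'(t)]$, where $Z'=Ze^{-\ell_\nu}$. This is a positive local martingale with no jumps in common with $N_\nu$. By Girsanov's theorem, its localizations are densities of neutral measures. Fatou's lemma completes the proof. ∎

**Proof of Theorem 4.1(i).** For any $K>0$, condition $H(K)$ implies $g_\nu(\infty)=\infty$ and $\sum_k2^{-k}\bar C_0(\tau_k)<\infty$. Hence $\tau_k\le a2^k$, with a constant that depends only on $\varrho$.

Choose $p$ so that all the $\bar C_\nu$ are $O(x^p)$. Lemma 4.10, (4.8), (4.9) and (1.1) give the first part of (U2) with
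$$\Xi_{\nu,k}=a\big[\Phi^n_{\nu,k}(Y_{\nu,k})+(k+1)^p\big].$$

For $t\ge t_{k+1}$ let $\zeta_0=(Y_{\nu,k}-\ell_\nu(t))^+$. Then $\mathbb E^{\mathbb Q}e^{\zeta_0}\le a$ and $Y_{\nu,k}\le\ell_\nu(t)^++\zeta_0$. The functions $\sqrt{\cdot}$ and $\phi_\nu$ are subadditive. Also $\sqrt{\tau_k\zeta_0}\le\tau_k+\zeta_0$ and $\sqrt n\,\tau_k\phi_\nu(\zeta_0/n\tau_k)\le\zeta_0$. Therefore
$$\Xi_{\nu,k}\le a_*\big[\Phi^n_{\nu,k}(\ell_\nu(t)^+)+(k+1)^p+\zeta_0^p\big],$$
where $a_*$ does not depend on the $g_\nu$.

Take $K_*=16a_*$. Then $a_*\Phi^n_{\nu,k}(y)\le\frac1{16}\big(g_\nu(y)+\Psi^n_{\nu,k}(K_*)\big)$, so $H(K_*)$ gives (U2). Lemma 4.9 and Proposition 4.8 now yield (AO). ∎

## 5 Necessity of the criterion

In this section we are in case (P) or (N). We assume that $V^n\to V<\infty$ for all data, and in case (N) also that $J^n(U^{*,n})\to V$. Fix a stream $\nu$ of class $i$. We omit $\nu$ from the subscripts of $\Psi$, $\phi$ and $g$.

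Let $\Psi^0_k(K)$ and $\Psi_k^{1,n}(K)$ be defined like $\Psi^n_k(K)$, using only the first or only the second term of $\Phi$. Then
$$\Psi^n_k(K)\le\tfrac12\Psi^0_k(2K)+\tfrac12\Psi^{1,n}_k(2K).\tag{5.1}$$

### 5.1 Perturbing the drift

**Proposition 5.1.** If $g$ is doubling, then $\sum_k2^{-k}\Psi_k^0(K)<\infty$ for every $K$.

**Proof.** Take data with $\mu_l=\mu\ge I^3$, $\lambda_l=\mu/I$ and $m=1$. Then $|\sigma_\nu|=(I\mu)^{-1/2}$ and $C_*(w)\ge\bar C_0(\mu w/I)$.

Let $(y_k)$ be a finitely supported nonnegative sequence. Use $\psi_\nu=\operatorname{sgn}(\sigma_\nu)\sqrt{y_k/\tau_k}$ on block $k$, and leave the other streams alone.

At each time in block $k+1$ we have $W\ge\hat L_0\ge\tau_k+\sqrt{\tau_ky_k/(I\mu)}$ with probability at least $1/2$. Also $\bar C_0(sx)\ge s\bar C_0(x)$ for $s\ge1$. So the holding cost is at least
$$\tfrac18\sqrt{\mu/I^3}\,\sum_k2^{-k}\bar C_0\big(\tau_k+\sqrt{\tau_ky_k}\big).$$

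In block $k$, $\ell_\nu(t)$ is normal with mean $s/2$ and variance $s$, for some $s\le\sum_{j\le k}y_j$. By doubling and (1.2), the penalty is at most $a_g(1+\sum_k2^{-k}g(y_k))$, where $a_g$ depends only on $g$.

Choose $\mu$ with $\frac18\sqrt{\mu/I^3}\ge a_gK$, and optimize over $(y_k)$. We get $V\ge a_g(\sum_k2^{-k}\Psi_k^0(K)-1)$. ∎

### 5.2 Bursts and slowdowns

Call a set $\mathcal K$ of blocks *regular* if, for some $L\ge1$, every $k\in\mathcal K$ satisfies:

- $\tau_{k+1}\le L\tau_k$, and $\tau_j\le\tau_k$ for all $j\le k$;
- $\tau_{k'}\ge2\tau_k$ for all $k'>k$ in $\mathcal K$.

The set $\{0\}$ is always regular. For $k\in\mathcal K$ put
$$\tilde\Psi^n_k(K)=\sup_{z\ge1}\big[K\bar C_\nu(\sqrt n\,\tau_k\phi(z))-g(n\tau_kz)\big]^+,$$
and put $\tilde\Psi_k^n=0$ for the other $k$.

**Proposition 5.2.** For regular $\mathcal K$ and all $k$ and $K$, we have $\limsup_n\tilde\Psi_k^n(K)<\infty$. If $g$ is doubling, then $(\tilde\Psi^n_k(K))$ is UI.

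**Proof.** Consider the system with index $n'$ that starts empty and has $\mu_l^{n'}=\bar n:=\mu n'$ and $\lambda_l^{n'}=\bar n/I$. Let the scheduler use nearly optimal policies in case (P), and the rule in case (N).

*Step 1: one attack.* For $k\in\mathcal K$ and $z\ge1$ we construct an *attack*, which changes only $r_\nu$, and only on $(t_k,t_{k+2}]$. For a constant $a_1$ depending only on $I$ and $L$, it will satisfy
$$\ell_\nu(t)-\ell_\nu(t_k)\le a_1\bar n\tau_kz\ \text{ for }t\ge t_k,\qquad\mathbb E X_l(t)\ge\bar n\tau_k\phi(z)/a_1\ \text{ for }t\text{ in block }k+1.\tag{5.2}$$
Here $l=i$, except for a service stream in case (N), where $l$ is arbitrary.

*Arrival stream.* Let $r=8I(1+L)\phi(z)$ and $b=r\bar n\tau_k/I$. Use $r_\nu=r$ from time $t_k$ until $\lceil b\rceil$ customers of class $i$ have arrived or block $k$ ends. Then $\ell_\nu$ rises by at most $2b\log r\le a_1\bar n\tau_kz$.

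The mean number of these arrivals is at least $b-\sqrt b/2\ge b/2$. The mean number of departures in $(t_k,t_{k+2}]$ is at most $\bar n(1+L)\tau_k\le b/4$. So (5.2) holds.

*Service stream, case (P).* Use $r_\nu=1/(2I)$. Then $\ell_\nu$ rises by at most $\bar n(1+L)\tau_k$, and $\mathbb EX_i(t)\ge\bar n(t-t_k)/(2I)$.

*Service stream, case (N).* Use a constant $r_\nu<1$, so small that the probability of a class-$i$ completion in $(t_k,t_{k+2}]$ is at most $1/8$. The bound on $\ell_\nu$ is unchanged. Write $|X|=\sum_lX_l$, and assume for now that
$$\mathbb E|X(t_k)|+I\le\bar n\tau_k/(8I).\tag{5.3}$$

Let $t_k+\vartheta$ be the first time from $t_k$ on at which a class-$i$ job is in service, with $\vartheta$ capped at $\tau_k$. Until then the server idles only before the first class-$i$ arrival, so its mean idle time is at most $I/\bar n$. Counting the customers of the other classes gives
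$$0\le\mathbb E|X(t_k)|+\bar n(1-1/I)\,\mathbb E\vartheta-\bar n(\mathbb E\vartheta-I/\bar n).$$
Hence $\mathbb E\vartheta\le\tau_k/8$, and $\vartheta<\tau_k/2$ with probability at least $3/4$.

With probability at least $7/8$, class $l$ has at least $\bar n\tau_k/(4I)$ arrivals in the second half of block $k$. So with probability at least $1/2$, the server is blocked and all these customers remain until $t_{k+2}$. This gives (5.2).

*Step 2: scaling.* Given $n$, take $n'=\lfloor n/(a_1\mu)\rfloor$, so that $a_1\bar n\le n\le2a_1\bar n$. The attack raises $\ell_\nu$ by at most $n\tau_kz$. Let $\mu$ be so large that $\mu'=\sqrt{\mu/(2a_1^3)}\ge1$. By Jensen's inequality and convexity,
$$\mathbb E\,C(\hat X^{n'}(t))\ge\mu'\,\bar C_\nu(\sqrt n\,\tau_k\phi(z))\quad\text{throughout block }k+1.\tag{5.4}$$

A single attack therefore earns at least
$$2^{-k}\big[\tfrac14\mu'\bar C_\nu(\sqrt n\,\tau_k\phi(z))-g(n\tau_kz)\big].$$
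For fixed $k$, (5.3) holds for large $n$, because $\mathbb E|X(t_k)|=O(\sqrt n)$. Taking $\mu'\ge4K$ proves the first claim, since the robust costs are bounded.

*Step 3: many attacks.* Fix $M$, a simple $\psi$, and $k_0$. Use the control of Proposition 4.5 until time $t_{k_0}$. Afterwards attack finitely many blocks $k\ge k_0$ of $\mathcal K$, with parameters $z_k$. Use only every $d$-th element of $\mathcal K$, where $d\ge2$, so that the attacks do not overlap.

For a service stream in case (N) we must check (5.3). The process $|X|$ is the reflection of a martingale plus the drift caused by the adversary, and $t_k\le k\tau_k$. By Doob's inequality,
$$\mathbb E|X(t_k)|\le a\sqrt{\bar nk\tau_k}+a2^{-d}\bar n\tau_k+O(\sqrt n),$$
where $a$ depends only on $I$ and $L$. So (5.3) holds if $k\le\varepsilon n\tau_k$, for suitable $d$ and $\varepsilon$ depending only on $I$ and $L$. We discard the blocks with $k>\varepsilon n\tau_k$. For these, $\sqrt n\,\tau_k\le k/\varepsilon$, so $\tilde\Psi^n_k\le a(1+k)^p$ for some $p$.

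By doubling and (1.2), the penalty after $t_{k_0}$ is at most
$$a_g\Big(2^{-k_0}M+\sum_{k\text{ attacked}}2^{-k}g(n\tau_kz_k)\Big),$$
where $a_g\ge1$ depends only on the penalty functions. Fix $\mu$ in advance so that $\mu'\ge4a_gK$.

Use (5.4), optimize the $z_k$ and the finite set of blocks, and take the best of the $d$ subsequences of $\mathcal K$. Since the robust costs tend to $V$, we obtain
$$V\ge\int_0^{t_{k_0}}\varrho\,\mathbb E^{\mathbb Q^\psi}F_M\,dt-a_g2^{-k_0}M+\frac1d\limsup_n\sum_{k\ge k_0}2^{-k}\big(\tilde\Psi^n_k(K)-a(1+k)^p\big).$$
Let $k_0\to\infty$, and then take the supremum over $M$ and $\psi$. By Lemma 3.2, $\lim_{k_0}\limsup_n\sum_{k\ge k_0}2^{-k}\tilde\Psi^n_k(K)=0$. ∎

Take $k=0$ and $z=1$ in the first claim, and let $K$ be arbitrary. Since $\bar C_\nu$ is doubling, we get
$$\bar C_\nu(\sqrt y)=o(g(y)).\tag{5.5}$$
For an arrival stream, fix instead one large $n$ and let $n\tau_0z=x\log x$. Then $\phi(z)\asymp x$, so $C_i(x)=O(g(x\log x))$. Hence **(4.1) is necessary for every discount function**.

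**Proof of Theorem 4.1(ii).** Sufficiency follows from part (i). For necessity, by (5.1) and Proposition 5.1 it remains to show that $(\Psi_k^{1,n}(K))$ is UI.

Let $L=1\vee\sup_k\tau_{k+1}/\tau_k$. Build $\mathcal K$ by starting at 0 and letting the successor of $j$ be the first $k>j$ with $\tau_k\ge2\tau_j$. This set is regular.

Fix $k$ and $y$. The function $s\mapsto s\phi(y/ns)$ is nondecreasing, so we may replace $\tau_k$ by $\tau=\tau_k\vee\tau_0$.

If $y<n\tau_0$, then $\sqrt n\,\tau\phi(y/n\tau)\le\sqrt{\tau_0y}$. Such $y$ contribute at most a constant to $\Psi_k^{1,n}$, by (5.5).

If $y\ge n\tau_0$, let $s=\tau\wedge(y/n)$, and let $j$ be the last element of $\mathcal K$ with $\tau_j\le s$. Then $j\le k$, $s\le2L\tau_j$ and $z=y/(n\tau_j)\ge1$. Whether $s=\tau$ or $s=y/n$, we get $\tau\phi(y/n\tau)\le4L\tau_j\phi(z)$.

Therefore $\Psi_k^{1,n}(K)\le a+\max_{j\le k}\tilde\Psi_j^n(aK)$. Since
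$$\sum_k2^{-k}\Big(\max_{j\le k}\tilde\Psi^n_j-M\Big)^+\le2\sum_j2^{-j}(\tilde\Psi^n_j-M)^+,$$
Proposition 5.2 completes the proof. In case (P), only the convergence $V^n\to V<\infty$ was used. ∎

## 6 Explicit ranges and the boundary case

### 6.1 Proof of Corollary 4.2

Necessity was shown after (5.5). For sufficiency let $\bar\tau=\sup_k\tau_k$.

For a service stream, $\sqrt n\,\tau_k\phi_\nu(y/n\tau_k)\le\sqrt{\bar\tau y}$. So $\Phi^n_{\nu,k}(y)\le a(1+\bar C_\nu(\sqrt y))$. By (4.1), $\Psi^n_{\nu,k}(K)$ is bounded for every $K$. With $O$ in place of $o$, $\Psi^n_{\nu,k}(K_*)$ is bounded once $g_\nu$ is multiplied by a large constant.

For an arrival stream put $x(y)=y/\log(3+y)$. Then (4.1) gives $C_i(x(y))\le a(1+g_\nu(y))$. Since $3+y\le(3+y/s)(1+s)$ for $s>0$,
$$\sqrt n\,\tau_k\phi_\nu(y/n\tau_k)\le\varepsilon_nx(y),\qquad\varepsilon_n=\frac{1+\log(1+n\bar\tau)}{\sqrt n}\to0 .$$
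Also $\bar\tau+\sqrt{\bar\tau y}=o(x(y))$. By convexity, $C_i(\varepsilon x)\le\varepsilon C_i(x)$ for $\varepsilon\le1$. So for every $K$, $\Psi^n_{\nu,k}(K)$ is bounded uniformly in $k$ and in large $n$. Now apply Theorem 4.1(i). ∎

### 6.2 Proof of Corollary 4.3

Condition (a) is (4.1), so it is necessary. Assume it from now on.

Optimizing over $y$ gives
$$\Psi^0_{\nu,k}(K)\le a\big(1+\tau_k^{\,p\vee\beta(p,q)}\big).$$
For large $K$ and a stream with $q_\nu=q$, we also have $\Psi^0_{\nu,k}(K)\ge\tau_k^{\,p\vee\beta(p,q)}-a$. By (1.2), $\sum_k2^{-k}\tau_k^s<\infty$ if and only if $\int\varrho(t)t^sdt<\infty$. So (b) is necessary by Proposition 5.1, and it makes $\Psi^0$ UI.

The argument of $\bar C_\nu$ in $\Phi$ is at most $y/\sqrt n$. So if the exponent of $\bar C_\nu$ is at most $q_\nu$, then $\Psi^{1,n}_{\nu,k}$ is bounded for large $n$.

There remain the service streams with $q_{S,i}<\bar p_i<2q_{S,i}$. Write $p'=\bar p_i$, $q'=q_{S,i}$ and $\beta=\beta(p',q')>p'$.

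*Sufficiency of (c).* We have
$$\Psi^{1,n}_{\nu,k}(K)\le a+\sup_{s\le\tau_k}\big[a(\sqrt n\,s)^{p'}-(ns)^{q'}/a\big]\le a+a\,n^{p'/2}\tau_k^{p'}\mathbf 1_{\{\tau_k\ge s_n\}},$$
where $s_n\to\infty$ and $s_n^{\beta-p'}\asymp n^{p'/2}$. By (c),
$$\sum_{k:\tau_k\ge s}2^{-k}\le4R(s)=o(s^{-\beta}).$$
Summing over dyadic ranges of $\tau_k$ gives $\sum_{k:\tau_k\ge s_n}2^{-k}\tau_k^{p'}=o(s_n^{p'-\beta})$. So $\Psi^{1,n}$ is UI, and Theorem 4.1(i) applies.

*Necessity of (c).* If (c) fails, then by (1.1) there is $c_0>0$ with $2^{-k}\tau_k^\beta\ge c_0$ for infinitely many $k$.

From such a $k$, move back to an index $j\le k$ that maximizes $\tau_j$. Then move forward as long as $\tau_{j+1}>4\tau_j$. Both moves preserve the inequality. The second move ends, because $\tau_j\le a2^j$ by (b). After thinning, we obtain an infinite regular set $\mathcal K$ on which $2^{-k}\tau_k^\beta\ge c_0$.

For $k\in\mathcal K$ choose $n_k$ with $n_k^{p'/2}\asymp\tau_k^{\beta-p'}$. Then $(\sqrt{n_k}\,\tau_k)^{p'}\asymp(n_k\tau_k)^{q'}\asymp\tau_k^\beta$. For large $K$ and all large $k\in\mathcal K$, it follows that $2^{-k}\tilde\Psi_k^{n_k}(K)\ge c_0$. This contradicts Proposition 5.2. ∎

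### 6.3 Proof of Theorem 4.4

Let $\delta\le1/2$.

*The rule fails.* Take $r_{S,1}\equiv n^{-2}$ and leave the other streams alone. Then $\ell_{S,1}(t)\le nt$, so the penalty is at most $n$.

Fix $0<s<t$. With probability tending to 1, no class-1 job is completed by time $t$, and $\delta^{-2}A_1>A_2$ on $[s,t]$. Class 1 then has the larger index on $[s,t]$, so at most one class-2 job is completed there. Hence
$$X_2(t)\ge n\big((1-\delta^2)(t-s)-o_{\mathbb Q}(1)\big).$$
Let $s\to0$ and use Fatou's lemma. We get
$$\liminf_nJ^n(U^{*,n})/n\ge2(1-\delta^2)^2-1\ge1/8 .$$

*The values converge.* Consider the policy that caps the effort given to class 1:
$$U_1=\delta\,\mathbf 1_{\{X_1>\delta^2X_2\}},\qquad U_2=(1-U_1)\mathbf 1_{\{X_2>0\}} .$$
By Proposition 4.8 it suffices to check (U1) and (U2) for this policy.

For (U1), let $E=\hat X_1-\delta^2\hat X_2$. By (2.1), $E$ is the sum of a $\mathcal C$-tight process and a drift. The drift is at most $-(\delta-\delta^2)\sqrt n$ when $E>0$, and at least $\delta^2\sqrt n$ when $E<0$. So $E\to0$ locally uniformly in probability.

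The server idles only when $X_2=0$, and then $W^n=E$. Therefore $0\le W^n(t)-\Gamma[\hat L^n](t)\le\|E\|_t$. The minimum defining $C_*$ is attained on the line $x_1=\delta^2x_2$, so (U1) follows.

For (U2), put $\eta_\nu=\sum_{j\le k}\eta_{\nu,j}$ and work on $[0,t_{k+1}]$. Take an interval of length $s$ on which $X_1>\delta^2X_2$. The increment of $\hat X_1$ over it is bounded by each of
$$\eta_{A,1}+\delta^2\sqrt n\,s\qquad\text{and}\qquad\eta_{A,1}+\eta_{S,1}-(\delta-\delta^2)\sqrt n\,s .$$
Averaging these with weights $1-\delta$ and $\delta$ gives the bound $\eta_{A,1}+\delta\eta_{S,1}$. The server works at full rate when $X_2>0$. Hence
$$\|\hat X_1\|\le\delta^2\|W^n\|+1+\eta_{A,1}+\delta\eta_{S,1},\qquad\|W^n\|\le\|\hat X_1\|+1+\sum_\nu\eta_\nu .$$
It follows that
$$C(\hat X)\le a_0\,\eta_{S,1}^2+a_\delta\Big(1+\sum_{\nu\ne(S,1)}\eta_\nu^2\Big).$$
Here and below $a_0$ denotes an absolute constant, and $a_\delta$ a constant depending on $\delta$. By (1.1), the first part of (U2) holds with $\Xi_{S,1,k}=a_0\eta_{S,1,k}^2$, and with $\Xi_{\nu,k}=a_\delta(1+\eta_{\nu,k}^2)$ for the other streams.

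For the other streams, Lemma 4.11 gives $\Xi_{\nu,k}\le a_\delta Y_{\nu,k}^2$. The cubic penalty absorbs this term.

For the stream $(S,1)$, the compensator increases by at most $\bar\Lambda=\delta n\log2$ in each block, and $\sqrt n\,\eta_{S,1,k}\le\bar\Lambda$. So on the event (4.10) we have $\eta^2_{S,1,k}\le a_0\delta y$. As in Lemma 4.11, it follows that
$$\Xi_{S,1,k}\le a_0\delta Y,\qquad\mathbb E^{\mathbb Q}e^{Y-\ell_{S,1}(t)}\le a\quad\text{for }t\ge t_{k+1}.$$
If $a_0\delta\le1/16$, this gives the second part of (U2). ∎
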